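\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Li}{Li}

\title{\bfseries Minimality and synchronisation under quasi-periodic forcing of circle diffeomorphisms with several attracting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $C^1$ circle diffeomorphism with $k$ attracting and $k$ repelling fixed points, forced quasi-periodically by a narrow peak. Under a non-degeneracy condition, we determine the dynamics for a set of frequencies whose measure tends to one as the peak narrows. Either the system is uniformly hyperbolic with $C^1$ invariant curves, or it is minimal and has exactly two ergodic measures, carried by a single-valued strange non-chaotic attractor and repeller. The measures of the two sets of frequencies converge, and the limits are Haar measures of explicit sets of lattices. For $k=2$ we compute them in a range that contains the setting of a recent theorem of Rajasekar. We also obtain the dichotomy for fixed frequencies, such as the golden mean, and most widths of the peak.
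\end{abstract}

\section{Introduction}

An invariant graph of a quasi-periodically forced map can have a negative Lyapunov exponent and still be discontinuous. Such a graph is called a strange non-chaotic attractor (SNA). Herman \cite{He} found examples in the projective action of $SL_2(\R)$ cocycles. Grebogi, Ott, Pelikan and Yorke \cite{GOPY} observed them in pinched skew-products, and Keller \cite{Ke} gave proofs for that class.

For invertible non-linear circle maps, the main tool is an induction over scales with exclusion of parameters, in the spirit of Benedicks and Carleson \cite{BC}. Young \cite{Yo} introduced it for quasi-periodic cocycles, and Bjerkl\"ov \cite{Bj1} used it to prove positivity of the exponent and minimality for Schr\"odinger cocycles. J\"ager carried it over to non-linear circle maps. He obtained an SNA and minimality for a set of frequencies of nearly full measure, also for peaked forcing \cite{Ja1}, and later for fixed Diophantine frequencies \cite{Ja2}. In these works the fibre has one contracting and one expanding region. Related results concern mode-locking \cite{WJ} and kicked maps with a neutral fixed point \cite{Bj2}.

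With several attracting fixed points, contraction alone does not make the orbits in a fibre converge to each other. The work closest to ours is that of Rajasekar \cite{Ra}. It treats two attracting fixed points whose distances to the repelling points below them differ by a factor greater than $400$, and a peak of width about $\lambda^{-1/2}$ whose height lies in a certain interval. For large $\lambda$ it gives a set of frequencies of measure greater than $1/800$ with a unique discontinuous attracting graph, and a set of measure greater than $\lambda^{-3/4}$ with a unique attracting curve. The other frequencies are not described, and minimality is stated there as an expectation.

We strengthen this theorem in four directions.
\begin{itemize}
\item We allow any number of fixed points and any height of the peak, subject to a non-degeneracy condition. The factor $400$ is replaced by $1$, and this cannot be improved.
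\item The two behaviours together account for a set of frequencies of measure tending to one, and we identify the limit of each measure. Under the hypotheses of \cite{Ra}, the limit for the SNA exceeds $0.91$ and the limit for the curves is positive.
\item In the SNA case we prove minimality.
\item We also treat fixed frequencies.
\end{itemize}

Our induction is a version of the one in \cite{Yo,Bj1,Ja1,Ra}, and we prove all that we need of it. The proof of minimality uses the idea, from \cite{Bj1,Ja1}, that the iterates of a transverse crossing sweep out the fibre. Exclusion in a parameter other than the frequency follows \cite{Yo,Ja2}. The new ingredient is a limit model, in which each passage through the peak acts as a monotone map on the set of attracting fixed points. These maps generalise the synchronising and switching sets of \cite{Ra}. The order of the passages is read off from a planar lattice, as in the study of rotations in \cite{Ma,MS}. The model decides which critical sets survive the induction, and it shows that none survives unless the fibres synchronise completely (Lemma \ref{lem:rank}).

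\section{The Setting}

Let $\T=\R/\Z$ and $k\ge1$. Let $f$ be an orientation preserving $C^1$ diffeomorphism of $\T$ with exactly $2k$ fixed points, all hyperbolic. We use the same letter for the lift that has fixed points, and label these so that
\[
\dots<e_i<c_i<e_{i+1}<\dots,\qquad e_{i+k}=e_i+1,\quad c_{i+k}=c_i+1,\qquad f'(c_i)<1<f'(e_i).
\]
Put $d_i=c_i-e_i$, and fix $\chi>0$ with $f'(c_i)<e^{-2\chi}$ and $f'(e_i)>e^{2\chi}$ for all $i$. For $a>0$ and $\lambda>1$ we study the map of \cite{Ra},
\begin{equation}\label{eq:F}
F(\theta,x)=(\theta+\omega,f_\theta(x)),\qquad f_\theta(x)=f(x)+g(\theta),\qquad g(\theta)=\frac{-a}{1+\lambda\cos^2(\pi\theta)}.
\end{equation}
Throughout, $f$ and $a$ are fixed and satisfy the following condition.
\begin{description}
\item[(H)] The number $a$ is not of the form $c_i-e_j$, and each number in $(0,a)$ has at most one representation $c_i-e_j$ with $1\le i\le k$ and $j\in\Z$.
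\end{description}

We write $(\theta_n,x_n)=F^n(\theta,x)$. Let $\overline L^\pm(\theta,x)$ and $\underline L^\pm(\theta,x)$ be the upper and lower limits of $\frac1n\log\partial_x x_{\pm n}$ as $n\to\infty$. An $r$-valued invariant graph is a measurable family of $r$-point sets $\Phi(\theta)\subset\T$ with $f_\theta(\Phi(\theta))=\Phi(\theta+\omega)$ almost everywhere. We say that a pair $(\Phi,\Psi)$ of such graphs \emph{governs the fibre over $\theta$} if $\Phi(\theta)\cap\Psi(\theta)=\emptyset$, if $\overline L^+\le-\chi$ on $\Phi(\theta)$ and $\overline L^-\le-\chi$ on $\Psi(\theta)$, and if
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log d(x_n,\Phi(\theta_n))&\le-\chi\quad\text{for all }x\notin\Psi(\theta),\\
\limsup_{n\to\infty}\tfrac1n\log d(x_{-n},\Psi(\theta_{-n}))&\le-\chi\quad\text{for all }x\notin\Phi(\theta).
\end{align*}

\begin{definition}
Let $\omega$ be irrational. The map $F$ is of \emph{strange type} if:
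\begin{enumerate}[label=(\roman*)]
\item a pair of single-valued invariant graphs governs almost every fibre;
\item the lifts of Lebesgue measure to these two graphs are the only ergodic invariant probability measures;
\item $F$ is minimal on $\T^2$;
\item there is a sink-source orbit, that is, a point with $\underline L^+>0$ and $\underline L^->0$.
\end{enumerate}
It is of \emph{smooth type} if, for some $r\le k$, every fibre is governed by a pair of $r$-valued invariant graphs, each given locally by $r$ functions of class $C^1$.
\end{definition}

The two types exclude each other. In the strange type both graphs are dense in $\T^2$, even after any change on a null set.

\subsection{Discussion of the Setting}

Condition (H) says that, as the forcing grows from $0$ to $a$, the attracting points are pushed across the repelling points one at a time. The range of heights considered in \cite{Ra} is
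\begin{equation}\label{eq:two}
k=2,\qquad d_2<d_1<a<\min_i\,(c_{i+1}-e_i),
\end{equation}
with the further assumption $400d_2<d_1$. Condition \eqref{eq:two} alone implies (H).

\medskip\noindent\textbf{Example 1.} The map $x+0.05\sin4\pi x-0.05\cos2\pi x$ is studied numerically in \cite{Ra} but is not covered by the theorem there. It has $d_1=1/3$ and $d_2=1/6$, and satisfies \eqref{eq:two} for $1/3<a<2/3$.

\medskip\noindent\textbf{Example 2.} Condition (H) cannot be dropped. Let $k=2$, $f(x+\frac12)=f(x)+\frac12$ and $d_1=d_2<a<d_1+\frac12$. The orbits of $(\theta,x)$ and $(\theta,x+\frac12)$ stay at distance $\frac12$, so $F$ is never of strange type. The factor under $x\mapsto2x$ is of the form \eqref{eq:F} with $k=1$. By Remark (b) below it is minimal for a set of frequencies of measure tending to one, and for these $F$ is not of smooth type either.

\section{Statement of the theorems}

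\begin{theorem}\label{thm:main}
Assume (H). There are a number $p=p(f,a)\in[0,1]$ and disjoint Borel sets $\Omega_1(\lambda),\Omega_2(\lambda)\subset\T\setminus\Q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $\omega\in\Omega_1(\lambda)$ the map $F$ is of strange type.
\item For $\omega\in\Omega_2(\lambda)$ it is of smooth type, with $r=1$ if $k=2$ and $a>\min_i d_i$. The set $\Omega_2(\lambda)$ is open in $\T\setminus\Q$.
\item For every interval $J\subset\T$,
\[
\lim_{\lambda\to\infty}|\Omega_1(\lambda)\cap J|=p\,|J|,\qquad \lim_{\lambda\to\infty}|\Omega_2(\lambda)\cap J|=(1-p)\,|J|.
\]
\item We have $p>0$ if and only if $a>\max_i d_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
Assume \eqref{eq:two} and put $\rho=\sqrt{\dfrac{(a-d_1)d_2}{(a-d_2)d_1}}\in(0,1)$. Then $0<p<1$. If $\rho\le1/3$, then, with $\Li_2(x)=\sum_{j\ge1}x^j/j^2$,
\begin{equation}\label{eq:p}
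1-p=\frac{12}{\pi^2}\sum_{m=1}^\infty(-1)^{m-1}\Li_2\Big(\frac{2\rho}{m(1+\rho)}\Big).
\end{equation}
\end{theorem}

For a fixed frequency put $c(\omega)=\liminf_{m\to\infty}m\|m\omega\|$, where $\|\cdot\|$ is the distance to $\Z$.

\begin{theorem}\label{thm:fixed}
Assume (H).
\begin{enumerate}[label=(\alph*)]
\item If $c(\omega)>0$, then $F$ is of strange or smooth type for all $\lambda$ outside a set of density zero in $(1,\infty)$.
\item If \eqref{eq:two} holds and $c(\omega)\ge2\rho/(1-\rho)$, then $F$ is of strange type for all $\lambda$ outside a set of density zero.
\item For almost every $\omega$, the map $F$ is of strange type for a set of $\lambda$ of logarithmic density $p$, and of smooth type for a set of logarithmic density $1-p$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}
\begin{enumerate}[label=(\alph*)]
\item The hypothesis $400d_2<d_1$ of \cite{Ra} gives $\rho<1/20$. With $x=2\rho/(1+\rho)<2/21$, the sum in \eqref{eq:p} is at most $x\log2+x^2/(4(1-x))$, so $p>0.91$. Theorem \ref{thm:fixed}(b) then applies to the golden mean, for which $c(\omega)=1/\sqrt5$.
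\item The number $p$ is the Haar measure of the set of critical lattices of Definition \ref{def:active}. For $k=1$ and $a>d_1$ all symbols in that definition are translations, so every generic lattice is critical and $p=1$. This is the one-sink situation of \cite{Ja1}.
\item For fixed $\lambda$ we do not show that the unclassified frequencies form a null set, and we give no rate of convergence in Theorem \ref{thm:main}(c).
\end{enumerate}

\section{Overview of the Paper}

Section \ref{sec:prelim} fixes notation and introduces the limit model. Section \ref{sec:slow} derives contraction estimates from conditions of slow return. In Section \ref{sec:crit} we construct the critical sets for parameters whose lattice is close to a given generic lattice. Section \ref{sec:param} contains the parameter exclusion and determines which lattices are critical. The invariant graphs, minimality and the three theorems are treated in Section \ref{sec:proof}.

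\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We put $\eps=1/(\pi\sqrt\lambda)$ and $h(t)=a/(1+t^2)$. The letter $K$ denotes constants that depend only on $f$, $a$ and $\chi$; its value may change. If $I$ is a finite union of intervals, $3I$ is obtained by tripling each component about its centre. Subsets of $\T$ are identified with $1$-periodic subsets of $\R$.

Given $\theta$ and integers $b\le b'$, the \emph{block} $[b,b']$ consists of the steps at the times $b,\dots,b'-1$. It acts on the fibre by
\[
f_{[b,b']}=f_{\theta_{b'-1}}\circ\dots\circ f_{\theta_b}.
\]

\subsection{Constructions}

Choose $\eta>0$ so small that the intervals $C_i=[c_i-\eta,c_i+\eta]$ and $E_i=(e_i-\eta,e_i+\eta)$ have disjoint closures, $f'\le e^{-2\chi}$ on $C_i$, and $f'\ge e^{2\chi}$ on $\overline{E_i}$. Let $B_i=[e_i+\eta,e_{i+1}-\eta]$. Write $\BB,\CC,\EE$ for the unions over $i$, so that $\BB$ is the complement of $\EE$.

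Since $B_i$ is a compact trapping interval in the basin of $c_i$, there are $\eta_0>0$ and $S_0\ge1$ with the following property. Call a step \emph{quiet} if $|g(\theta)|\le\eta_0$. Then a quiet step maps each $B_i$ into itself, and $S_0$ consecutive quiet steps map $B_i$ into $C_i$.

A \emph{symbol} is a non-decreasing map $\sigma:\Z\to\Z$ with $\sigma(i+k)=\sigma(i)+k$. Its image $\im\sigma$ and the set $\cut\sigma=\{j:\sigma(j-1)\ne\sigma(j)\}$ consist of the same number of residue classes modulo $k$. This number is the \emph{rank} of $\sigma$. The rank of a composition is at most that of each factor.

\begin{definition}
A block is \emph{tame} if $f_{[b,b']}(\BB)\subset\BB$. In that case $f_{[b,b']}(B_i)\subset B_{\sigma(i)}$ for a unique symbol $\sigma$, and the rank of $\sigma$ is called the rank of the block.
\end{definition}

A concatenation of tame blocks is tame, and the symbols compose. Quiet steps have the identity symbol. By monotonicity, for a tame block with symbol $\sigma$,
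\begin{equation}\label{eq:cut}
f_{[b,b']}^{-1}(\overline\EE)\ \text{ is contained in }\bigcup_{j\in\cut\sigma}\overline{E_j}\ \text{ and meets each of these intervals.}
\end{equation}

\subsection{Estimates}

Write $\theta=\frac12+\eps t$ with $|\eps t|\le\frac12$, and let $\tau=\sin(\pi\eps t)/(\pi\eps)$. Then $|\tau|\ge2|t|/\pi$, and
\[
g=-h(\tau),\qquad\eps\,\partial_\theta g=-h'(\tau)\cos(\pi\eps t),\qquad\eps\,\partial_\eps g=\tau h'(\tau),
\]
where $\partial_\eps$ is taken at fixed $\theta$. Consequently
\begin{equation}\label{eq:g1}
|g|+\eps|\partial_\theta g|+\eps|\partial_\eps g|\le\frac K{1+t^2},
\end{equation}
and, uniformly for bounded $t$ as $\eps\to0$,
\begin{equation}\label{eq:g2}
g\to-h(t),\qquad\eps\,\partial_\theta g\to-h'(t),\qquad\eps\,\partial_\eps g\to th'(t).
\end{equation}

\subsection{The limit model}

Let $Z$ be the set of $z\in\R$ such that $c_i-h(z)=e_j$ for some $i,j$. It is finite and symmetric. By (H), we have $h'(z)\neq0$ on $Z$, and the pair $(i,j)=(i_z,j_z)$ is unique up to adding multiples of $(k,k)$. For $t\notin Z$ define the symbol $\sigma_t$ by
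\[
\sigma_t(i)=j\iff e_j<c_i-h(t)<e_{j+1}.
\]
It is locally constant in $t$ and equals the identity for large $|t|$. The one-sided limits $\sigma_{z+}$ and $\sigma_{z-}$ differ only on $i_z+k\Z$. Their values at $i_z$ are $j_z-1$ and $j_z$, in some order.

Let $X$ be the space of unimodular lattices in $\R^2$, with its invariant probability measure $\nu$. To the parameters we attach the lattice
\[
\Gamma_{\omega,\eps}=\big\{\big(\eps m,\ (m\omega-n)/\eps\big):m,n\in\Z\big\}.
\]
If $\theta=\frac12+\eps t$, then $\theta_m=\frac12+\eps(t+y)$ modulo $1$ exactly when $(\eps m,y)\in\Gamma_{\omega,\eps}$.

Call $\Gamma\in X$ \emph{generic} if every non-zero $(s,y)\in\Gamma$ has $s\ne0$, $y\ne0$ and $y\notin Z-Z$. Almost every lattice is generic. For generic $\Gamma$ the horizontal flow on $\R^2/\Gamma$ is minimal. Hence:
\begin{equation}\label{eq:cover}
\text{for each $\delta>0$, $\Gamma$ meets every long enough horizontal rectangle of height $\delta$.}
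\end{equation}

Let $\Gamma$ be generic and $Q$ a bounded interval. Suppose that $t+y\notin Z$ for all $(s,y)\in\Gamma$ with $s\in Q$. The \emph{word} $\sigma[t,Q]$ is the composition of the symbols $\sigma_{t+y}$ over these vectors, applied in order of increasing $s$. Only finitely many factors differ from the identity. Let $r(\Gamma)$ be the least rank of a word. For $z\in Z$ and $T>0$ put
\[
\sigma^-_{z,T}=\sigma[z,(-T,0)],\qquad\sigma^+_{z,T}=\sigma[z,(0,T)].
\]
The sets $\im\sigma^-_{z,T}$ and $\cut\sigma^+_{z,T}$ decrease as $T$ grows.

\begin{definition}\label{def:active}
The point $z\in Z$ is \emph{active} if $i_z\in\im\sigma^-_{z,T}$ and $j_z\in\cut\sigma^+_{z,T}$ for all $T$. Equivalently,
\[
\sigma^+_{z,T}\,\sigma_{z+}\,\sigma^-_{z,T}\ne\sigma^+_{z,T}\,\sigma_{z-}\,\sigma^-_{z,T}\quad\text{for all }T.
\]
A generic lattice is \emph{critical} if it has an active point, and \emph{regular} otherwise.
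\end{definition}

\begin{lemma}\label{lem:rank}
Let $\Gamma$ be generic. For all large $T$, every $\sigma^\pm_{z,T}$ has rank $r(\Gamma)$. If $\Gamma$ is critical, then $r(\Gamma)=1$.
\end{lemma}

\begin{proof}
Let $\sigma[t,Q]$ have rank $r(\Gamma)$. This word does not change when $t$ is moved slightly. By \eqref{eq:cover} there is $(s,y)\in\Gamma$ with $Q+s\subset(0,\infty)$ and $z+y$ as close to $t$ as we wish. Then $\sigma[z,Q+s]=\sigma[z+y,Q]$ is a factor of $\sigma^+_{z,T}$ for large $T$. The same argument applies to $\sigma^-_{z,T}$.

Now let $z$ be active, take $T$ large, and abbreviate $\sigma^\pm=\sigma^\pm_{z,T}$. The compositions $\sigma^+\sigma_{z\pm}\sigma^-$ are the words $\sigma[t,(-T,T)]$ for $t$ close to $z$ on either side, so they have rank $r(\Gamma)$. Therefore both maps $\sigma^+\sigma_{z\pm}$ restrict to increasing bijections from $\im\sigma^-$ onto $\im\sigma^+$. Two such bijections that agree at one point agree everywhere. These two differ at $i_z$, so they differ at every point of $\im\sigma^-$. But $\sigma_{z+}=\sigma_{z-}$ outside $i_z+k\Z$. Hence $\im\sigma^-=i_z+k\Z$.
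\end{proof}

\section{Mechanism of slow-returns}\label{sec:slow}

Put
\[
\chi_1=2\chi+\max|\log f'|,\qquad\kappa=\frac{\chi}{100(1+\#Z)\chi_1},
\]
and fix an integer $r_0\ge1$. We consider critical sets $I_0\supset I_1\supset\cdots$, each a finite union of open intervals, such that every step over $\T\setminus I_0$ is quiet. They come with integers $S_0\le M_0\le M_1\le\cdots$ and real numbers $L_l>0$ such that $\sum_lM_l/L_l\le\kappa$. We use three conditions.
\begin{description}
\item[$(\mathcal F1)_l$] $3I_l\cap(3I_l+m\omega)=\emptyset$ for $0<|m|\le L_l$.
\item[$(\mathcal F2)_l$] $(I_l\pm M_l\omega)\cap(I_j+m\omega)=\emptyset$ for $j<l$ and $|m|<M_j$.
\item[$(\mathcal F3)_l$] For $\theta\in I_l\setminus I_{l+1}$ the block $[-M_l,M_l]$ is tame. If $l\ge1$, its rank is at most $r_0$.
\end{description}
We say that $(\mathcal H_n)$ holds if $I_0,\dots,I_n$ are given, $(\mathcal F1)_l$ and $(\mathcal F2)_l$ hold for $l\le n$, and $(\mathcal F3)_l$ holds for $l<n$.

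\begin{definition}
A time $v$ with $\theta_v\in I_l$ is an \emph{$l$-visit}, and its \emph{window} is $[v-M_l,v+M_l]$. The visits of a block $[b,b']$ are those with $b\le v<b'$. The block is \emph{admissible} if it contains the windows of all its visits. A time $m\in[b,b']$ is a \emph{break} of the block if it is interior to none of these windows.
\end{definition}

A break divides an admissible block into two admissible blocks.

\begin{lemma}\label{lem:tame}
Assume $(\mathcal H_n)$. An admissible block without $n$-visits is tame. If it has a $1$-visit, its rank is at most $r_0$.
\end{lemma}

\begin{proof}
For $n=0$ all steps are quiet. Let $n\ge1$. The windows of the $(n-1)$-visits lie in the block. They are disjoint by $(\mathcal F1)_{n-1}$ and tame by $(\mathcal F3)_{n-1}$. By $(\mathcal F2)_{n-1}$ their endpoints are not interior to any window of lower level. So the remaining pieces of the block are admissible and have no $(n-1)$-visits, and they are tame by induction. If there is a $1$-visit, then the window of a visit of the highest occurring level is a factor of the block, and its rank is at most $r_0$.
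\end{proof}

\begin{proposition}\label{prop:slow}
Assume $(\mathcal H_n)$ with $n\ge1$, and let $\theta\in I_n$.
\begin{enumerate}[label=(\alph*)]
\item The blocks $[-M_n,0]$ and $[1,M_n]$ are admissible and have no $n$-visits. For $l<n$, the times $-M_l$ and $M_l$ are breaks of the first and the second block respectively.
\item Let $[b,0]$ be admissible without $n$-visits, and let $0\le q\le|b|$. At most $4\kappa q$ times in $[-q,0]$ fail to be breaks. If $x_b\in\BB$, then
\[
\prod_{m=-q}^{-1}f'(x_m)\le Ke^{-\chi q}.
\]
\item Let $[1,b]$ be admissible without $n$-visits, and let $0\le q<b$. At most $4\kappa q$ times in $[1,q]$ fail to be breaks. If $x_b\in\overline\EE$, then
\[
\prod_{m=1}^{q}f'(x_m)^{-1}\le Ke^{-\chi q}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Time $0$ is an $l$-visit for every $l\le n$. By $(\mathcal F1)_l$ the other $l$-visits are more than $L_l\ge2M_l$ away from $0$ and from each other. Together with $(\mathcal F2)$ this gives (a).

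For (b), suppose that the windows of $N\geq1$ of the $l$-visits of the block have interior points in $[-q,0]$. The earliest such visit satisfies $-q-M_l<v<-NL_l$, so $N\le2q/L_l$. Each window has fewer than $2M_l$ interior points. Summing over $l$ gives the bound $4\kappa q$.

If $m$ is a break, then $x_m\in\BB$ by Lemma \ref{lem:tame}. If also $m+S_0\le0$, the next $S_0$ steps are quiet because $S_0\le M_0$, and so $x_{m+S_0}\in\CC$. Thus all but $S_0+4\kappa q$ of the factors are at most $e^{-2\chi}$. The logarithm of the product is at most
\[
-2\chi q+\chi_1(S_0+4\kappa q)\le-\chi q+\chi_1S_0 .
\]

In (c) the count is the same, and $x_m\in\overline\EE$ at every break by \eqref{eq:cut}.
\end{proof}

\section{Structure of critical sets}\label{sec:crit}

In this section $\Gamma$ is a fixed generic lattice and $r_0=r(\Gamma)$. We choose constants in the following order.
\begin{enumerate}[label=(\arabic*)]
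\item $T$ is so large that all $\sigma^\pm_z:=\sigma^\pm_{z,T}$ have rank $r(\Gamma)$, and no vector of $\Gamma$ has $|s|=T$. The sets $\im\sigma_z^-$ and $\cut\sigma_z^+$ have then reached their final values. Put $T_1=4T/\kappa$.
\item $\delta\in(0,\frac1{10})$ is so small that $|y-(z-z')|>10\delta$ for all $z,z'\in Z$ and all $(s,y)\in\Gamma$ with $|s|\le2T_1$, except when $(s,y)=0$ and $z=z'$. We also require $|h(t)-h(z)|<\frac1{10}$ for $|t-z|\le\delta$.
\item $\xi\in(0,\min\{\eta,\frac1{100}\})$ is such that $|c_i-h(t)-e_j|\ge10\xi$ for all $i,j,t$, except when $|t-z|<\delta/2$ and $(i,j)\in(i_z,j_z)+\Z(k,k)$ for some $z\in Z$.
\item $M_0\ge S_0$ and then $R$ are large, with $Z\subset(1-R,R-1)$. Put $I_0=\frac12+\eps(-R,R)$. By \eqref{eq:g1} we can arrange that the steps outside $I_0$ are quiet, and that any $M_0-1$ consecutive such steps map $B_i$ to within $\xi$ of $c_i$ and pull $\overline{E_j}$ back to within $\xi$ of $e_j$.
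\item $s_0\in(0,T)$ is such that no non-zero vector of $\Gamma$ has $|s|\le2s_0$ and $|y|\le10R$. Using \eqref{eq:cover}, $T_2$ is such that $\Gamma$ meets every rectangle of length $T_2$ and height $\delta$.
\item $U$ is the set of lattices $A\Gamma$ with $A$ in a small neighbourhood of the identity in $SL_2(\R)$, and $\eps_0>0$ is small.
\end{enumerate}
In Proposition \ref{prop:next} we shall also need $\delta$ small and $R$ large in terms of $f,a,\chi$ alone. From now on $\Gamma_{\omega,\eps}\in U$ and $\eps<\eps_0$, and we shrink $U$ and $\eps_0$ finitely many times without comment.

Let $N_1$ be a real number with $|N_1-1/\eps|\le1$, and define
\begin{gather*}
I_1^z=\tfrac12+\eps(z-\delta,z+\delta),\qquad I_1=\bigcup_{z\in Z}I_1^z,\\
L_0=s_0/\eps,\qquad M_1=\lfloor TN_1\rfloor,\qquad L_1=T_1/\eps .
\end{gather*}
For the higher levels we use the scales
\[
N_{n+1}=N_n^3,\qquad L_{n+1}=N_{n+1}^2,\qquad\delta_{n+1}=e^{-\sqrt{N_n}},\qquad w_n=e^{-N_n^{2/3}}\qquad(n\ge1),
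\]
and $M_{n+1}$ will be an integer in $[N_{n+1},2N_{n+1}]$. Since $M_1/L_1\le\kappa/2$, we have $\sum_lM_l/L_l\le\kappa$.

\subsection{Structure of critical set $I_1$}

\begin{proposition}\label{prop:one}
Condition $(\mathcal H_1)$ holds. For $\theta\in I_1^z$ the blocks $[-M_1,0]$ and $[1,M_1]$ are tame, with symbols $\sigma_z^-$ and $\sigma_z^+$. If $Z\ne\emptyset$, every block of length at least $3T_2/\eps$ has a $1$-visit.
\end{proposition}

\begin{proof}
Only finitely many vectors of $\Gamma$ have $|s|\le2T_1$ and $|y|\le10R$, and for small $U$ they move as little as we wish. A failure of $(\mathcal F1)_0$ would give a non-zero vector of $\Gamma_{\omega,\eps}$ with $|s|\le s_0$ and $|y|<6R$, contrary to (5). A failure of $(\mathcal F1)_1$ would give one with $|s|\le T_1$ and $|y-(z-z')|<6\delta$, contrary to (2). A failure of $(\mathcal F2)_1$ would give one with $|s|=T+O(\eps)$ and $|y|<2R$, contrary to (1).

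Let $\theta=\frac12+\eps t\in I_0\setminus I_1$. All steps of $[-M_0,M_0]$ except the one at time $0$ lie outside $I_0$. By (4) and \eqref{eq:g2}, the set $f_{[-M_0,1]}(B_i)$ lies within $2\xi$ of $c_i-h(t)$, and $f_{[1,M_0]}^{-1}(\overline{E_j})$ lies within $\xi$ of $e_j$. By (3) the block is tame with symbol $\sigma_t$. This proves $(\mathcal F3)_0$.

Now let $\theta=\frac12+\eps t\in I_1^z$. By Proposition \ref{prop:slow}(a), the block $[-M_1,0]$ is a concatenation of quiet steps and windows of $0$-visits. Its symbol is therefore the ordered composition of the $\sigma_{t+y}$ over the vectors $(s,y)\in\Gamma_{\omega,\eps}$ with $-\eps M_1\le s<0$. The vectors that matter correspond, in the same order, to vectors $(s',y')\in\Gamma$ with $-T<s'<0$ and $|y'-y|\le\delta$. By (2) we have $\sigma_{t+y}=\sigma_{z+y'}$. So the symbol is $\sigma_z^-$, and the block $[1,M_1]$ is treated in the same way.

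Finally, by (5), every lattice in $U$ meets every open rectangle of length $2T_2$ and height $2\delta$. This gives the last statement.
\end{proof}

\subsection{Structure of critical set $I_2$: the empty case}

For $n\ge1$ and $\theta\in I_n$ define two subsets of the fibre over $\theta+\omega$:
\[
\mathcal A_n(\theta)=f_{[-M_n,1]}(\BB),\qquad\mathcal R_n(\theta)=f_{[1,M_n]}^{-1}(\overline\EE).
\]
The times $\pm M_0$ are breaks of the blocks in Proposition \ref{prop:one}. Hence, by (4) and \eqref{eq:cut}, for $\theta=\frac12+\eps t\in I_1^z$,
\begin{equation}\label{eq:loc}
\begin{aligned}
\mathcal A_1(\theta)&\subset\bigcup_{i\in\im\sigma_z^-}[c_i-h(t)-2\xi,\ c_i-h(t)+2\xi],\\
\mathcal R_1(\theta)&\subset\bigcup_{j\in\cut\sigma_z^+}[e_j-\xi,\ e_j+\xi].
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:empty}
If $z$ is not active, then for every $\theta\in I_1^z$ the block $[-M_1,M_1]$ is tame and has rank at most $r(\Gamma)$. If $\Gamma$ is regular, then $(\mathcal H_n)$ holds for all $n$, with $I_n=\emptyset$ for $n\ge2$.
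\end{proposition}

\begin{proof}
Either $i_z\notin\im\sigma_z^-$ or $j_z\notin\cut\sigma_z^+$. By (3), the two unions in \eqref{eq:loc} are disjoint. The first consists of $r(\Gamma)$ intervals modulo $1$, and $f_{[1,M_1]}$ maps each of them into one component of $\BB$.
\end{proof}

\subsection{Structure of critical set $I_{n+1}$}

Let $\Gamma$ be critical, so that $r_0=1$. For active $z$ and $\theta\in I_n^z$ put
\[
\phi_n(\theta)=f_{[-M_n,1]}(c_0),\qquad\psi_n(\theta)=f_{[1,M_n]}^{-1}(e_0),\qquad D_n=\phi_n-\psi_n\pmod 1.
\]
We shall find a zero $\gamma_n^z$ of $D_n$, and choose the next critical set according to the following rule.
\begin{description}
\item[$(\mathcal I)_{n+1}$] $I_{n+1}$ is the union, over the active $z$, of open intervals $I_{n+1}^z$ of radius $\delta_{n+1}$ whose centres lie within $\delta_{n+1}/4$ of $\gamma_n^z$.
\end{description}
Let $\Delta$ be the least distance between two points of $Z$.

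\begin{proposition}\label{prop:next}
Let $n\ge1$. Assume $(\mathcal H_n)$, and $(\mathcal I)_l$ for $2\le l\le n$. Let $z$ be active and $\theta\in I_n^z$.
\begin{enumerate}[label=(\alph*)]
\item Each of $\mathcal A_n(\theta)$ and $\mathcal R_n(\theta)$ lies in an arc of $\T$ of length $w_n$. For $n\ge2$ they are contained in $\mathcal A_{n-1}(\theta)$ and $\mathcal R_{n-1}(\theta)$ respectively.
\item $D_n$ has a continuous lift with $|D_n|<\frac14$. Moreover $|\partial_\theta\phi_n|,|\partial_\theta\psi_n|\le K/\eps$ and $|\partial_\theta D_n|\ge1/(K\eps)$.
\item $D_n$ has a unique zero $\gamma_n^z$ in $I_n^z$, and it lies in the middle half of that interval. For fixed $M_n$ it is a $C^1$ function of $(\omega,\eps)$, with
\[
|\partial_\omega\gamma_n^z|\le\tfrac14,\qquad|\partial_\eps\gamma_n^z-z|\le\tfrac14\Delta.
\]
\item If $|\theta-\gamma_n^z|\ge\delta_{n+1}/4$, then $|D_n(\theta)|>4w_n$, and $[-M_n,M_n]$ is tame of rank one.
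\end{enumerate}
Consequently, any set $I_{n+1}$ as in $(\mathcal I)_{n+1}$ has its closure in $I_n$ and satisfies $(\mathcal F3)_n$.
\end{proposition}

\begin{proof}
We argue by induction on $n$.

\emph{(a)} The inclusions follow from Proposition \ref{prop:slow}(a) and Lemma \ref{lem:tame}. We claim that $[-M_n,0]$ has a break $b\le-N_n^{3/4}$ such that $[-M_n,b]$ has rank one. For $n=1$ take $b=-\lfloor L_0/2\rfloor$. The block $[b,0]$ is quiet, so $[-M_1,b]$ has the symbol $\sigma_z^-$, which has rank one. For $n\ge2$, Proposition \ref{prop:slow}(b) gives a break $b\in[-M_n/2,-M_n/4]$. The block $[-M_n,b]$ has a $1$-visit by Proposition \ref{prop:one}, so it has rank one by Lemma \ref{lem:tame}.

Thus $\mathcal A_n(\theta)$ lies, modulo $1$, in the image of a single $B_i$ under $f_{[b,1]}$. By Proposition \ref{prop:slow}(b) this image has length at most $Ke^{-\chi N_n^{3/4}}\le w_n$. For $\mathcal R_n(\theta)$ choose a break $b\ge N_n^{3/4}$ of $[1,M_n]$ in the same way, and use \eqref{eq:cut} and Proposition \ref{prop:slow}(c).

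\emph{(b)} We have $\im\sigma_z^-=i_z+k\Z$ and $\cut\sigma_z^+=j_z+k\Z$. By \eqref{eq:loc} and the inclusions in (a), $D_n$ has a lift with
\begin{equation}\label{eq:D}
\big|D_n(\tfrac12+\eps t)-(h(z)-h(t))\big|\le3\xi ,
\end{equation}
and so $|D_n|<\frac14$. Let $(x_m)$ and $(x'_m)$ be the orbits with $x_{-M_n}=c_0$ and $x'_{M_n}=e_0$. Put $\Pi_m=\prod_{i=m+1}^0f'(x_i)$ for $m<0$, and $\Pi_m=\prod_{i=1}^mf'(x_i')^{-1}$ for $m>0$. If $u$ is any of the variables $\theta,\omega,\eps$, the chain rule gives
\begin{align*}
\partial_u\phi_n&=\partial_ug(\theta)+\sum_{m=-M_n}^{-1}\Pi_m\,\partial_u[g(\theta+m\omega)],\\
\partial_u\psi_n&=-\sum_{m=1}^{M_n-1}\Pi_m\,\partial_u[g(\theta+m\omega)].
\end{align*}
By Proposition \ref{prop:slow} we have $\Pi_m\le Ke^{-\chi|m|}$. By \eqref{eq:g1} we have $|\partial_u[g(\theta+m\omega)]|\le K|m|/\eps$ for $m\neq0$. For $0<|m|\le L_0$ this improves by a factor $R^{-2}$, because $\theta_m\notin I_0$. Hence both sums are at most
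\[
K\big(R^{-2}+e^{-\chi L_0/2}\big)/\eps
\]
in absolute value. Now use \eqref{eq:g2}. If $\delta$ is small, $R$ is large and $\eps$ is small, then
\begin{equation}\label{eq:grad}
\eps\,(\partial_\theta D_n,\ \partial_\omega D_n,\ \partial_\eps D_n)\ \text{ is as close as we wish to }\ (-h'(z),\ 0,\ zh'(z)),
\end{equation}
uniformly in $n$. This proves (b).

\emph{(c)} Uniqueness follows from (b). For $n=1$, condition (3) and \eqref{eq:D} show that $D_1$ has opposite signs at $t=z\pm\delta/2$. For $n\ge2$, the endpoints of the middle half of $I_n^z$ lie on opposite sides of $\gamma_{n-1}^z$, at distance at least $\delta_n/4$ from it. At these points $D_{n-1}$ has opposite signs, and $|D_{n-1}|>4w_{n-1}$ by (d) at the previous level. Since $|D_n-D_{n-1}|\le2w_{n-1}$ by (a), the function $D_n$ changes sign too. The derivative bounds follow from \eqref{eq:grad} and the implicit function theorem.

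\emph{(d)} By (b), $|D_n(\theta)|\ge\delta_{n+1}/(4K\eps)>4w_n$. So the arc that contains $\mathcal A_n(\theta)$ misses $\mathcal R_n(\theta)$, and $f_{[1,M_n]}$ maps it into one component of $\BB$.

The last statement follows from (c), (d) and, for $n=1$, Proposition \ref{prop:empty}.
\end{proof}

\section{Parameter Space}\label{sec:param}

\subsection{Parameter exclusion}

A \emph{cell} is a horizontal segment $J\times\{\eps\}$ or a vertical segment $\{\omega\}\times J$ in the $(\omega,\eps)$-plane with $\bar\eps^4\le|J|\le\bar\eps^3$, where $\bar\eps$ is the supremum of $\eps$ on the segment. On a cell we take $N_1=1/\bar\eps$. Then $M_1$ and all the scales of level at least two are constant on it.

\begin{proposition}\label{prop:excl}
Let $\Gamma$ be critical, and let $P$ be a cell on which $\Gamma_{\omega,\eps}\in U$ and $\eps<\eps_0$. If $P$ is vertical, assume that $\|m\omega\|\ge cm^{-2}$ for all $m\ge1$, and that $\eps_0$ is small also in terms of $c>0$. Then there is a Borel set $P_\infty\subset P$ with
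\[
|P_\infty|\ge\big(1-e^{-\sqrt{N_1}/2}\big)|P|
\]
such that each parameter in $P_\infty$ has critical sets satisfying $(\mathcal H_n)$ and $(\mathcal I)_{n+1}$ for all $n\ge1$. For these parameters $\omega$ is irrational.
\end{proposition}

\begin{proof}
We construct a tree of segments, starting from $P_1=P$. On a segment $P_n$ of generation $n$ the hypotheses of Proposition \ref{prop:next} hold, and $M_l$ and $I_l$ are constant for $2\le l\le n$. For $n=1$ this is Proposition \ref{prop:one}.

The functions $\gamma_n^z$ are $C^1$ on $P_n$. Divide $P_n$ into segments of length between $\delta_{n+1}^2/2$ and $\delta_{n+1}^2$. Keep a segment $P'$ if, at its midpoint,
\[
H_{z,z',m}:=\gamma_n^z-\gamma_n^{z'}-m\omega\quad\text{satisfies}\quad\|H_{z,z',m}\|>10\delta_{n+1}
\]
for all active $z,z'$ and all $0<|m|\le L_{n+1}$. On a kept segment, centre $I_{n+1}^z$ at the value of $\gamma_n^z$ at the midpoint. Along $P'$ the quantities $\gamma_n^z$ and $m\omega$ vary by at most $KL_{n+1}\delta_{n+1}^2\le\delta_{n+1}/4$. So $(\mathcal I)_{n+1}$ and $(\mathcal F1)_{n+1}$ hold on $P'$, and $(\mathcal F3)_n$ holds by Proposition \ref{prop:next}.

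\emph{Choice of $M_{n+1}$.} Work at the midpoint of $P'$. Call an integer $M\in[N_{n+1},2N_{n+1}]$ forbidden if
\[
\gamma_n^z+(\pm M+m)\omega\in3I_l
\]
for some active $z$, some sign, some $l\le n$ and some $|m|<M_l$. Fix $z$, the sign and $l$. The integer $\pm M+m$ ranges over an interval of length at most $2N_{n+1}$. By $(\mathcal F1)_l$, and since $L_l\le N_{n+1}$, at most $3N_{n+1}/L_l$ of its values give a point of $3I_l$. Each of them forbids fewer than $2M_l$ integers. In total, at most $12\kappa\,\#Z\,N_{n+1}<N_{n+1}/2$ integers are forbidden. Let $M_{n+1}$ be one that is not.

Now replace the centre of $I^z_{n+1}$ by any of its points, and the midpoint of $P'$ by any parameter in $P'$. This moves the points above, relative to $I_l$, by at most $2\delta_{n+1}$. That is less than the distance from $I_l$ to the complement of $3I_l$. So $(\mathcal F2)_{n+1}$ holds on $P'$. The kept segments form generation $n+1$.

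\emph{The removed measure.} On a removed segment, some $H=H_{z,z',m}$ satisfies $\|H\|\le11\delta_{n+1}$ throughout. We claim that, for each $H$, this inequality holds on a subset of $P_n$ of measure at most $K\delta_{n+1}$. We use Proposition \ref{prop:next}(c).
\begin{itemize}
\item On a horizontal cell, $|m|/2\le|\partial_\omega H|\le2|m|$, which gives the claim.
\item On a vertical cell with $z\ne z'$, we have $\Delta/2\le|\partial_\eps H|\le K$, which gives the claim.
\item On a vertical cell with $z=z'$ the set is empty, because $\|m\omega\|\ge cL_{n+1}^{-2}>11\delta_{n+1}$.
\end{itemize}
So the proportion of $P_n$ that is removed is at most $KL_{n+1}\delta_{n+1}/|P_n|$. This is at most $KN_1^{10}e^{-\sqrt{N_1}}$ for $n=1$, and at most $KN_n^6e^{2\sqrt{N_{n-1}}-\sqrt{N_n}}$ for $n\ge2$. The sum of these bounds is less than $e^{-\sqrt{N_1}/2}$.

Let $P_\infty$ be the set of parameters that are never removed. A rational $\omega$ violates $(\mathcal F1)_n$ for large $n$.
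\end{proof}

\subsection{Lattices corresponding to non-empty critical sets}

\begin{proposition}\label{prop:exist}
Critical lattices exist if and only if $a>\max_id_i$.
\end{proposition}

\begin{proof}
Let $d_{i^*}=\max_id_i$. By (H), $a\ne d_{i^*}$.

Suppose $a<d_{i^*}$. Then every word fixes $i^*$, and $i_z\not\equiv i^*\pmod k$ for all $z$. If $z$ were active, Lemma \ref{lem:rank} would give $i^*\in\im\sigma^-_{z,T}=i_z+k\Z$ for large $T$, which is impossible.

Suppose $a>d_{i^*}$, and let $z^*>0$ solve $h(z^*)=d_{i^*}$. For $|t|<z^*$ we have $\sigma_t(i)\le i-1$ for all $i$. For $|t|>z^*$ we have $\sigma_t(i^*)=i^*$. By (H), on some interval $(z^*,z^*+\zeta)$ the symbol $\sigma_t$ is constant and lowers every $i\not\equiv i^*$. Its $k$-th power then has image $i^*+k\Z$.

For $0<y<\zeta/(k+1)$ and $t\notin Z+y\Z$, let $\Sigma_{t,y}$ be the composition of the $\sigma_{t+my}$, $m\in\Z$, in order of increasing $m$. Its image is $i^*+k\Z$. The integer $W(t,y)=i^*-\Sigma_{t,y}(i^*)$ is locally constant where it is defined. It is $y$-periodic in $t$, and $W(t,y)\ge2z^*/y-1$.

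Call $y$ non-resonant if $my\notin Z-Z$ for all $m\ne0$. Suppose that $W(\cdot,y)$ were constant for every non-resonant $y$. Every $y_1\in(0,\zeta/(k+1))$ admits a $t$ such that $W$ is constant near $(t,y_1)$. So the constant would be the same for all non-resonant $y$ near $y_1$, and by connectedness for all non-resonant $y$. This contradicts the lower bound on $W$. Hence there are a non-resonant $y$ and $z\in Z$ with $W(z+,y)\ne W(z-,y)$.

Choose $s>0$ with $2s\max Z<1$. The lattices that contain $(s,y)$ as a primitive vector form a one-parameter family, and all but countably many of them are generic. Such a lattice lies on lines parallel to $(s,y)$, spaced horizontally by $1/y$. Each line crosses a horizontal strip of height $2\max Z$ in a time shorter than $1/y$. So the non-trivial symbols along an orbit form a concatenation of the words $\Sigma_{t,y}$.

For large $T$, the part of $\sigma^+_{z,T}\sigma_{z\pm}\sigma^-_{z,T}$ that precedes $\Sigma_{z\pm,y}$ has image $i^*+k\Z$. On this set $\Sigma_{z+,y}$ and $\Sigma_{z-,y}$ differ by a non-zero multiple of $k$, and the later symbols preserve this difference. So $z$ is active.
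\end{proof}

\subsection{The case of two attracting fixed points}

\begin{proposition}\label{prop:two}
Assume \eqref{eq:two}. Then regular lattices exist. If $\rho\le1/3$, their measure is the right-hand side of \eqref{eq:p}, and each of them has a non-zero vector with $|sy|<2\rho/(1-\rho)$.
\end{proposition}

\begin{proof}
Here $Z=\{\pm z_1,\pm z_2\}$ with $h(z_i)=d_i$, and $z_1/z_2=\rho$. A diagonal change of variables preserves $\nu$ and the products $sy$, so we may rescale to $z_1=\rho$ and $z_2=1$. For $|t|<\rho$ the symbol is the shift $i\mapsto i-1$. For $\rho<|t|<1$ it fixes the odd integers and lowers the even ones by one, so its image and its cut set both consist of the odd integers. For $|t|>1$ it is the identity.

Follow the forward returns of $z\in Z$ to $[-1,1]$. Let $n(z)$ be the number of returns to $(-\rho,\rho)$ before the first return to $\{\rho<|t|<1\}$. Since $\Gamma=-\Gamma$, the corresponding number for backward returns is $n(-z)$. The indices $i_z=j_z$ are odd for $z=\pm\rho$ and even for $z=\pm1$. Hence
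\begin{equation}\label{eq:parity}
\Gamma\text{ is critical}\iff n(\rho),n(-\rho)\text{ are both even, or }n(1),n(-1)\text{ are both odd.}
\end{equation}

We recall the description of the returns given by the three gap theorem \cite{Sl,MS}. Let $v_1=(s_1,\alpha)$ be the lattice vector with least positive $s$ among those with $0<y<2$. Let $v_2=(s_2,-\beta)$ be the corresponding vector for $-2<y<0$. By minimality of $s_1$ and $s_2$, the triangle $0,v_1,v_2$ contains no other lattice point, and $\alpha+\beta>2$. So $v_1,v_2$ is a basis with
\[
s_1,s_2>0,\qquad s_1\beta+s_2\alpha=1,\qquad0<\alpha,\beta<2<\alpha+\beta .
\]
For any basis with these properties, each lattice vector with $s>0$ and $|y|\le2$ is a non-negative combination of $v_1$ and $v_2$. It follows that such a basis is unique, and that the first return map to $[-1,1]$ is
\[
t\mapsto t+\alpha\ \ (t\le1-\alpha),\qquad t\mapsto t-\beta\ \ (t\ge\beta-1),\qquad t\mapsto t+\alpha-\beta\ \ \text{(otherwise)}.
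\]
In these coordinates Haar measure is a multiple of $ds_1\,d\alpha\,d\beta/\alpha$, with $0<s_1<1/\beta$. The integral of $1/(\alpha\beta)$ over the triangle $\{\alpha,\beta<2<\alpha+\beta\}$ is $\pi^2/6$. So $(\alpha,\beta)$ has density $6/(\pi^2\alpha\beta)$. By symmetry we may assume $\alpha>\beta$, and then $\alpha>1$.

\emph{Case 1: $\beta<\min\{2\rho,1-\rho\}$.} Every point of $[-\rho,\rho]$ moves by $-\beta$. So $n(-\rho)=0$ and $n(\rho)=\lfloor2\rho/\beta\rfloor$. Also $n(-1)=0$, since $\alpha-1>1-\beta>\rho$. By \eqref{eq:parity} the lattice is regular exactly when $\lfloor2\rho/\beta\rfloor$ is odd. In particular regular lattices exist for every $\rho$.

From now on $\rho\le1/3$, so that only one case remains.

\emph{Case 2: $\beta>2\rho$.} The only step that can lead from $[-\rho,\rho]$ into $(-\rho,\rho)$ is $u=\alpha-\beta>0$. So $n(\rho)=0$. If $\alpha<1+\rho$, then $-\rho$ moves by $\alpha$, so $n(-\rho)=0$ and the lattice is critical. If $\alpha>1+\rho$, then $n(-1)=0$, and every $t\ge-\rho$ with $t+u<\rho$ satisfies $1-\alpha<t<\beta-1$. So $n(-\rho)=\lfloor2\rho/u\rfloor$. Thus the lattice is regular exactly when $\alpha>1+\rho$ and $\lfloor2\rho/u\rfloor$ is odd. These two conditions imply $\beta>1-\rho\ge2\rho$ and $\alpha+\beta>2$.

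Let $\mathcal O=\bigcup_{m\text{ odd}}(2\rho/(m+1),2\rho/m)$. Adding the two cases and doubling, the regular lattices have measure
\[
\frac{12}{\pi^2}\int_{\mathcal O}\Big(\int_{2-u}^2\frac{d\alpha}{\alpha u}+\int_{1+\rho}^2\frac{d\alpha}{\alpha(\alpha-u)}\Big)du
=\frac{12}{\pi^2}\int_{\mathcal O}-\log\Big(1-\frac u{1+\rho}\Big)\frac{du}u .
\]
The last integrand has the primitive $\Li_2(u/(1+\rho))$, which gives \eqref{eq:p}.

Finally, in Case 1 the vector $v_2$ has $s_2\beta<\beta/\alpha<\rho/(1-\rho)$. For a regular lattice in Case 2, the vector $v_1+v_2$ has $(s_1+s_2)u<u/\beta<2\rho/(1-\rho)$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

We first prove the following local statement.

\begin{proposition}\label{prop:local}
Let $\Gamma$ be generic, with $U$ and $\eps_0$ as in Section \ref{sec:crit}.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is regular, $\Gamma_{\omega,\eps}\in U$, $\eps<\eps_0$ and $\omega$ is irrational, then $F$ is of smooth type with $r\le r(\Gamma)$.
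\item If $\Gamma$ is critical and $(\omega,\eps)$ lies in a set $P_\infty$ from Proposition \ref{prop:excl}, then $F$ is of strange type.
\end{enumerate}
\end{proposition}

In both cases $(\mathcal H_n)$ holds for all $n$. Put
\[
\Theta=\T\setminus\bigcup_l\bigcup_{|m|<M_l}(I_l+m\omega).
\]
By $(\mathcal F1)_l$ we have $|I_l|\le1/L_l$, so $|\Theta|\ge1-2\kappa$. In case (a) the set $\Theta$ is a finite union of intervals, and we replace it by its interior. Call a time $m$ \emph{free} if $\theta_m\in\Theta$. A block with free endpoints is admissible and has no $n$-visits for large $n$. By Lemma \ref{lem:tame} it is tame.

\subsection{Construction of the graphs}

Let $r$ be the least rank of a block with free endpoints, over all $\theta$. By Lemma \ref{lem:tame} we have $r\le r(\Gamma)$. There is a length beyond which all blocks with free endpoints have rank $r$. In case (b) this holds because long blocks have $1$-visits, and $r=1$. In case (a), a block of rank $r$ keeps its free endpoints and its symbol on an open set of $\theta$, and every orbit of the rotation enters this set with bounded gaps.

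As in the proof of Proposition \ref{prop:slow}, let $N$ be the number of times in $[b,b')$ that are not free. Then
\begin{equation}\label{eq:rate}
\begin{aligned}
\log f'_{[b,b']}(x_b)&\le-2\chi(b'-b)+\chi_1(S_0+N)&&\text{if $x_m\in\BB$ at all free $m\in[b,b')$,}\\
\log f'_{[b,b']}(x_b)&\ge2\chi(b'-b)-\chi_1N&&\text{if $x_m\in\overline\EE$ at all free $m\in[b,b')$.}
\end{aligned}
\end{equation}
Note that $2\kappa\chi_1<\chi$. Let $\T_0$ be the invariant set of those $\theta$ whose forward and backward orbits visit $\Theta$ with frequency $|\Theta|$. It has full measure. In case (a) it equals $\T$, and the frequencies converge uniformly. For $\theta\in\T_0$ define the nested intersections
\[
\Phi(\theta)=\bigcap_{b\le0\text{ free}}f_{[b,0]}(\BB),\qquad\Psi(\theta)=\bigcap_{b\ge0\text{ free}}f_{[0,b]}^{-1}(\overline\EE).
\]
These families are measurable and invariant. At free times they lie in $\BB$ and $\overline\EE$ respectively.

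Let $b$ be free. All long blocks $[b',b]$ with $b'$ free have symbols with the same image, since these images are nested and have $r$ classes. So $\Phi(\theta_b)$ meets exactly these $r$ components of $\BB$ in $\T$. By \eqref{eq:rate}, their images under $f_{[b,0]}$ are $r$ disjoint arcs whose lengths tend to zero as $b\to-\infty$. Hence $\Phi(\theta)$ has exactly $r$ points, one in each arc. The same argument with \eqref{eq:cut} shows that $\Psi(\theta)$ has $r$ points. The bounds on the exponents follow from \eqref{eq:rate}. The forward derivatives decay on $\Phi$ and grow on $\Psi$, so the two graphs are disjoint.

Let $x\notin\Psi(\theta)$. Then $x_b\in\BB$ at some free time $b\ge0$. At a much later free time $b'$, the point $x_{b'}$ lies in one of the $r$ components of $\BB$ that meet $\Phi(\theta_{b'})$. By \eqref{eq:rate} this component is contracted in forward time at exponential rate at least $\chi$. If $x\notin\Phi(\theta)$, then $x_b\in\EE$ at some free time $b\le0$, and the same argument applies in backward time. Thus $(\Phi,\Psi)$ governs the fibre over every $\theta\in\T_0$.

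In case (b), every invariant measure projects to Lebesgue measure. An ergodic measure either is carried by $\Psi$, or almost all of its points are forward asymptotic to $\Phi$. So the two graph measures are the only ergodic ones.

\subsection{Regularity of the curves}

Assume case (a). Since $\Theta$ is open, the $r$ short arcs above move continuously with $\theta$, and each contains one point of $\Phi(\theta)$. So $\Phi$ lifts to continuous functions $\Phi_i:\R\to\R$, $i\in\Z$, with $\Phi_i<\Phi_{i+1}$ and $\Phi_{i+r}=\Phi_i+1$. This family is uniformly equicontinuous, and $f_\theta(\Phi_i(\theta))=\Phi_{i+j}(\theta+\omega)$ for a fixed $j$.

Let $x=\Phi_i(\theta)$ and $x'=\Phi_i(\theta')$, with $\theta'$ close to $\theta$. Their backward orbits are uniformly close. By \eqref{eq:rate} and the uniform convergence of the frequencies, $\prod_{l=1}^{m}f'(x_{-l})\le Ce^{-\chi m}$, with $C$ independent of $\theta$ and $m$. Repeated use of the mean value theorem gives
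\[
x'-x=\sum_{m\ge1}\big(g(\theta'_{-m})-g(\theta_{-m})\big)\prod_{l=1}^{m-1}f'(\zeta_l),
\]
with $\zeta_l$ between $x_{-l}$ and $x'_{-l}$. By uniform continuity of $\log f'$, the products are $O(e^{-\chi m/2})$. Dominated convergence now gives
\[
\Phi_i'(\theta)=\sum_{m\ge1}g'(\theta_{-m})\prod_{l=1}^{m-1}f'(x_{-l}),
\]
which is continuous in $\theta$. The same argument with forward orbits applies to $\Psi$. This proves Proposition \ref{prop:local}(a).

\subsection{Construction of a sink-source orbit}

Assume case (b), and fix an active $z$. The intervals $I_n^z$ shrink to a point $\gamma$. By Proposition \ref{prop:next}(a), the compact sets $\mathcal A_n(\gamma)$ and $\mathcal R_n(\gamma)$ each shrink to a point. The two points coincide, because $|D_n(\gamma)|\le K\delta_{n+1}/\eps\to0$. The orbit through this point lies in $\BB$ at each time $-M_n$ and in $\overline\EE$ at each time $M_n$. Proposition \ref{prop:slow}(b) and (c) give $\underline L^-\ge\chi$ and $\underline L^+\ge\chi$.

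\subsection{Minimality}

Assume case (b), and let $Y\subset\T^2$ be a non-empty compact invariant set. It supports an ergodic measure, so it contains almost all of the graph of $\Phi$ or of $\Psi$. Suppose first that it is $\Phi$. Fix an active $z$.

\emph{Step 1: there is $\theta^*\in\Theta$ with $\{\theta^*\}\times\overline\EE\subset Y$.} Let $x\in\overline\EE$ and let $n$ be large. For $\theta\in I_{n+1}^z$ we have $\phi_{n+1}(\theta)\in\mathcal A_n(\theta)$ and $f_{[1,M_n]}^{-1}(x)\in\mathcal R_n(\theta)$. Their difference is continuous in $\theta$ and lies within $2w_n$ of $D_n(\theta)$. By Proposition \ref{prop:next}(d) it has opposite signs at the ends of the middle half of $I_{n+1}^z$. So this middle half contains a point $\theta'$ with
\[
F^{M_n-1}\big(\theta'+\omega,\phi_{n+1}(\theta')\big)=(\theta'+M_n\omega,x).
\]

By $(\mathcal F1)_{n+1}$ and $(\mathcal F2)_{n+1}$, for $\theta\in I_{n+1}^z$ the time $-M_{n+1}$ can be interior only to windows of level at least $n+2$. The set of $\theta$ for which this happens has measure at most
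\[
\sum_{l\ge n+2}2M_l|I_l|\le\mu_n:=e^{-\sqrt{N_{n+1}}/2},
\]
and $\mu_n$ is much smaller than $\delta_{n+1}$. So there is $\theta''\in I_{n+1}^z\cap\T_0$ such that $|\theta''-\theta'|\le2\mu_n$, the time $-M_{n+1}$ is free for $\theta''$, and $(\theta''+\omega,\Phi(\theta''+\omega))\in Y$. Then $\Phi(\theta''+\omega)\in\mathcal A_{n+1}(\theta'')$. By Proposition \ref{prop:next}(a) and (b),
\[
d\big(\Phi(\theta''+\omega),\phi_{n+1}(\theta')\big)\le w_{n+1}+2K\mu_n/\eps .
\]
Let $\ell$ be a Lipschitz constant of $F$. The distance from $(\theta'+M_n\omega,x)$ to $Y$ is therefore $O(\ell^{M_n}\mu_n)$. This tends to zero, because $M_n\le2N_n$ and $\sqrt{N_{n+1}}=N_n^{3/2}$.

Now $|\theta'-\gamma|\le2\delta_{n+1}$. So $(\theta^*,x)\in Y$ for every $x\in\overline\EE$ and every accumulation point $\theta^*$ of $\gamma+M_n\omega$. By $(\mathcal F2)_n$, and because the sets $I_l$ are open, $\theta^*\in\Theta$.

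\emph{Step 2: $Y=\T^2$.} Let $b_n\ge M_n$ be the first positive time at which the orbit of $\theta^*$ enters $I_n$. The block $[0,b_n]$ of $\theta^*$ has no $n$-visits. It is admissible, since $0$ is free and $(\mathcal F1)$ keeps the windows away from $b_n$. By Proposition \ref{prop:slow}(b), the image of $\BB$ under this block has measure at most $Ke^{-\chi b_n}$. By Step 1, the rest of the fibre over $\theta^*_{b_n}$ lies in $Y$. Letting $n\to\infty$, we see that $Y$ contains a whole fibre. Since $\omega$ is irrational, $Y=\T^2$.

If $Y$ contains almost all of $\Psi$, we reverse time. For $x\in\BB$, the curve $f_{[-M_n,1]}(x)\in\mathcal A_n(\theta)$ crosses $\psi_{n+1}(\theta)\in\mathcal R_n(\theta)$. Near the crossing we choose $\theta''$ for which $M_{n+1}$ is free, so that $\Psi(\theta''+\omega)\in\mathcal R_{n+1}(\theta'')$. Iterating backwards gives $\{\theta^*\}\times\BB\subset Y$ for an accumulation point $\theta^*\in\Theta$ of $\gamma-M_n\omega$. In Step 2 we use the last visit to $I_n$ before time $0$, and Proposition \ref{prop:slow}(c).

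So $F$ is minimal, and Proposition \ref{prop:local} is proved. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:two}}

We use the equidistribution of long closed horocycles, due to Sarnak \cite{Sa}, in its version for subintervals (see \cite{St}). It states that, for every interval $J\subset\T$, the image of normalised Lebesgue measure on $J$ under $\omega\mapsto\Gamma_{\omega,\eps}$ converges weakly to $\nu$ as $\eps\to0$.

For each generic $\Gamma$ choose an open neighbourhood $V$ with compact closure in $U$. Along a cell, the lattice $\Gamma_{\omega,\eps}$ changes by matrices within $O(\eps)$ of the identity. So we may decrease $\eps_0$ to ensure that a cell which meets $V$ lies in $U$. Cover the critical lattices by countably many of their neighbourhoods $V_i$, with thresholds $\eps_i$. Cover the regular lattices in the same way by $V_i'$, with thresholds $\eps_i'$. Put
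\[
p=\nu\Big(\bigcup_iV_i\Big),\qquad p'=\nu\Big(\bigcup_iV_i'\Big).
\]
Then $p+p'\ge1$.

Divide $\T\times\{\eps\}$ into horizontal cells. Let $\Omega_1(\lambda)$ be the union of the sets $P_\infty$, taken over all $i$ with $\eps<\eps_i$ and all cells $P$ that meet $V_i$. Let $\Omega_2(\lambda)$ be the set of irrational $\omega$ such that $\Gamma_{\omega,\eps}\in V_i'$ for some $i$ with $\eps<\eps_i'$.

Proposition \ref{prop:local} gives Theorem \ref{thm:main}(a) and (b), and shows that the two sets are disjoint. For the statement about $r$, let $k=2$ and $a>\min_id_i$. If $h(t)$ is slightly larger than $\min_id_i$, then $\sigma_t$ has rank one by (H). So $r(\Gamma)=1$ for every generic $\Gamma$.

Apply equidistribution to finite unions of the open sets $V_i$ and $V_i'$, and use Proposition \ref{prop:excl}. This gives
\[
\liminf_{\lambda\to\infty}|\Omega_1(\lambda)\cap J|\ge p|J|,\qquad\liminf_{\lambda\to\infty}|\Omega_2(\lambda)\cap J|\ge p'|J|.
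\]
By disjointness $p+p'=1$, and both limits exist. This is (c).

It also follows that the open sets $\bigcup V_i$ and $\bigcup V_i'$ are disjoint. Thus $p$ is the measure of the set of critical lattices. Moreover $p>0$ exactly when a critical lattice exists, and $p<1$ exactly when a regular one exists. Now (d) follows from Proposition \ref{prop:exist}, and Theorem \ref{thm:two} follows from (d) and Proposition \ref{prop:two}. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

\emph{(a)} It suffices to show that the exceptional set has relative outer measure $o(1)$ in $[\eps,2\eps]$ as $\eps\to0$. Since $c(\omega)>0$, Mahler's criterion shows that the lattices $\Gamma_{\omega,\eps}$ stay in a compact set. So it is enough to consider sequences $\eps_n\to0$ along which $\Gamma_{\omega,\eps_n}$ converges to some $\Gamma$. Every non-zero vector of $\Gamma$ has $|sy|\ge c(\omega)$.

The lattices $\Gamma_{\omega,u\eps_n}$ converge to $\Gamma^u=\operatorname{diag}(u,u^{-1})\Gamma$, uniformly for $u\in[1,2]$. Since $\Gamma$ has no non-zero vector on the axes, $\Gamma^u$ is generic for all but countably many $u$. Given $\zeta>0$, take a compact set of such $u$ of measure greater than $1-\zeta$. Cover the corresponding lattices $\Gamma^u$ by finitely many of their neighbourhoods $V$, and divide $\{\omega\}\times[\eps_n,2\eps_n]$ into vertical cells. By Propositions \ref{prop:excl} and \ref{prop:local}, the exceptional set has relative outer measure at most $\zeta+o(1)$.

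\emph{(b)} We always have $c(\omega)\le1/\sqrt5$, so the hypothesis implies $\rho<1/3$. By the last statement of Proposition \ref{prop:two}, none of the lattices $\Gamma^u$ above is regular. So only the strange type occurs in the argument for (a).

\emph{(c)} The flow $\operatorname{diag}(e^{-u},e^u)$ is ergodic on $X$, so almost every lattice has an equidistributed forward orbit. This property is invariant under the diagonal group and under the unipotent subgroup that the flow contracts. By Fubini's theorem it holds for $\Gamma_{\omega,1}$ for almost every $\omega$. Almost every $\omega$ also satisfies $\|m\omega\|\ge cm^{-2}$ for some $c>0$. For such $\omega$, repeat the proof of Theorem \ref{thm:main}(c) with vertical cells and the measure $d\eps/\eps$. It gives disjoint sets of $\lambda$, of strange and of smooth type, with lower logarithmic densities at least $p$ and $1-p$. These are therefore their logarithmic densities. \qed

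\end{document}
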